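\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\tB}{\tau_{\rm BCOV}}
\newcommand{\const}{{\rm const}}
\newcommand{\ac}{\widehat{c}}
\newcommand{\aCH}{\widehat{\rm CH}{}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}

\title{On a theorem of V. Maillot and D. R\"ossler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillot and R\"ossler \cite[Th. 1.1]{MR} showed that the BCOV invariants of two birational, or derived equivalent, Calabi-Yau threefolds agree up to the absolute value of a number algebraic over the ground field. We give a short proof, which handles all complex embeddings of that field at once.
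\end{abstract}

\section{Introduction}

By a Calabi-Yau threefold we mean a smooth, projective, geometrically connected threefold $Y$ with trivial canonical bundle and with $H^1(Y,\CO_Y)=H^2(Y,\CO_Y)=0$.

Building on work of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}, Fang, Lu and Yoshikawa \cite{FLY} used analytic torsion to attach a positive real number $\tB(Y)$ to every complex Calabi-Yau threefold. Its definition is recalled in \eqref{def} below. This number was conjectured to be a birational invariant (see \cite[Conj. 4.17]{FLY}). Maillot and R\"ossler \cite{MR} obtained an arithmetic form of the conjecture, valid for derived equivalences as well. Fu and Zhang \cite{FZ} later proved the conjecture itself, in every dimension, by means of a BCOV invariant for pairs, a blow-up formula and weak factorisation. Their theorem does not cover derived equivalences.

This note contains a simpler proof of the theorem of Maillot and R\"ossler. Let $X$ and $X'$ be Calabi-Yau threefolds over a field $L$. For an embedding $\tau:L\hookrightarrow\mC$, let $X_\tau$ denote both the base change of $X$ and the associated complex manifold. The bounded derived category of coherent sheaves is denoted by $D^b$.

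\begin{theor}\label{main}
Assume that, for some embedding $\sigma:L\hookrightarrow\mC$, one of the following holds.
\begin{itemize}
\item[\rm (A)] The varieties $X_\sigma$ and $X'_\sigma$ are birational.
\item[\rm (B)] There is an exact $\mC$-linear equivalence $D^b(X_\sigma)\simeq D^b(X'_\sigma)$.
\end{itemize}
Then there are an integer $n\geqslant1$ and an element $\alpha\in L^*$ such that
\[
\frac{\tB(X_\tau)}{\tB(X'_\tau)}=\sqrt[n]{|\tau(\alpha)|}
\qquad\text{for every embedding }\tau:L\hookrightarrow\mC .
\]
\end{theor}

In \cite{MR}, the embedding $\tau$ runs through a finite set, on which $n$ and $\alpha$ may depend. The uniform statement above is predicted in a remark at the end of the introduction there.

The proofs in \cite{MR} start from the arithmetic Riemann-Roch theorem and then compare $L^2$-metrics on the cohomology of $X$ and $X'$. In case (A), the comparison uses weak factorisation, blow-up formulae, a theorem of Kontsevich and isogenies between products of Jacobians. Alternatively, (A) is reduced to (B) by Bridgeland's theorem \cite{Br}. In case (B), a Fourier-Mukai kernel and its inverse are descended to a finite extension of $L$, and a theorem of C\u{a}ld\u{a}raru shows that they induce isometries.

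Our argument runs as follows. Like \cite{MR}, we begin with the arithmetic Riemann-Roch theorem and the Lefschetz theorem on $(1,1)$-classes. We apply the former to a family, as Eriksson, Freixas i Montplet and Mourougane do in \cite[Th. 2.3]{EFM}. We then write the outcome in a form that involves no metric and no polarisation, only the determinant of \emph{complex conjugation} on the Hodge components of $H^3$. Every algebraic correspondence commutes with complex conjugation. So no isometry has to be constructed: any correspondence that is bijective on $H^3$ will do, and only its cohomology class needs to be descended. In case (A) we take the graph of the birational map. In case (B) we take a characteristic class of the kernel given by Orlov's theorem. None of the comparison arguments of the previous paragraph is needed, and we assume no result of \cite{MR}, \cite{EFM} or \cite{FZ}.

\section{The invariant $\tB$ and complex conjugation}

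Let $Y$ be a complex Calabi-Yau threefold, with a K\"ahler form $\nu$ and a non-zero holomorphic $3$-form $\eta$. We write $|\cdot|$ for pointwise norms, $\|\cdot\|$ for $L^2$-norms and $c_3(\nu)$ for the top Chern form. The analytic torsion of a hermitian bundle $E$ is $t(E)=\sum_q(-1)^{q+1}q\,\zeta_q'(0)$, where $\zeta_q$ is the zeta function of the Dolbeault Laplacian on $E$-valued $(0,q)$-forms. By definition,
\begin{equation}\label{def}
\begin{split}
\log\tB(Y)={}&\sum_p(-1)^pp\;t(\Omega^p)-\frac1{12}\int_Y\log\frac{|\eta|^2}{\|\eta\|^2}\;c_3(\nu)\\
&-3\log\Vol(Y)-\log\Vol_{L^2}(H^2(Y,\mZ)).
\end{split}
\end{equation}
Here $\Vol(Y)=\|1\|^2$, and $\Vol_{L^2}(H^2(Y,\mZ))$ is the Gram determinant of a basis of $H^2(Y,\mZ)$ modulo torsion. The result is independent of $\nu$ \cite[Th. 4.16]{FLY}. The normalisations in use differ by factors depending only on the Hodge numbers. These factors are harmless, as $X$ and $X'$ will turn out to have the same Hodge numbers.

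\emph{In the rest of this section $L$ is algebraically closed.} Let $\Sigma$ be the set of all its embeddings into $\mC$, assumed non-empty. For functions $\varphi,\psi:\Sigma\to\mR$, write $\varphi\equiv\psi$ if there are $n\geqslant1$ and $\alpha\in L^*$ with
\[
\varphi(\tau)-\psi(\tau)=\tfrac1n\log|\tau(\alpha)|\qquad\text{for all }\tau\in\Sigma .
\]
This relation is compatible with $\mQ$-linear combinations. The symbol ``$\const$'' stands for a real number that depends only on the Hodge numbers of $X$.

Put $H^{p,q}(X)=H^q(X,\Omega^p)$, so that $H^{p,q}(X)\otimes_\tau\mC$ is the $(p,q)$-component of $H^{p+q}(X_\tau,\mC)$. By Hodge symmetry and Serre duality, it vanishes unless $p=q$ or $p+q=3$. Choose an $L$-basis $e^{p,q}$ of each $H^{p,q}(X)$, written as a row, and let $\eta$ be the single member of $e^{3,0}$. For $p+q=3$, define a complex matrix $C_{p,q}(\tau)$ and a function $d_{p,q}$ on $\Sigma$ by
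\begin{equation}\label{conj}
\overline{e^{p,q}_\tau}=e^{q,p}_\tau\,C_{p,q}(\tau),\qquad d_{p,q}(\tau)=\log|\det C_{p,q}(\tau)|.
\end{equation}
Given a K\"ahler form $\nu_\tau$ on each $X_\tau$, let $g_{p,q}(\tau)$, for any $p$ and $q$, be the logarithm of the $L^2$ Gram determinant of $e^{p,q}_\tau$. An empty determinant equals $1$. Modulo $\equiv$, the functions $d_{p,q}$ and $g_{p,q}$ do not depend on the bases.

We shall use the following form of the arithmetic Riemann-Roch theorem.

\begin{theor}[{Gillet-Soul\'e \cite[Th. 7]{GS3}}]\label{arr}
Let $f:\CX\to S$ be a smooth projective morphism of smooth quasi-projective varieties over $\mQ$. Give the relative tangent bundle $\Theta$ the metric induced by a conjugation-invariant K\"ahler metric on $\CX(\mC)$. Let $E$ be a hermitian bundle on $\CX$, and give $\lambda(E)=\det Rf_*E$ the Quillen metric $\|\cdot\|_Q^2=e^{t(E)}\|\cdot\|^2$. Then, in $\aCH^1(S)_\mQ$,
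\[
\ac_1(\lambda(E))=f_*\big(\widehat{\ch}(E)\,\widehat{\Td}(\Theta)\big)^{(1)}-a\Big(f_*\big(\ch(E)\Td(\Theta)R(\Theta)\big)^{(0)}\Big).
\]
\end{theor}

Superscripts indicate degrees, and $a(\varphi)$ is the class of the arithmetic cycle $(0,\varphi)$. The cohomology class $R(\Theta)$ is a multiple of $c_1(\Theta)$ plus terms of higher degree. We also need the basic rules of the calculus of \cite{GS1,GS2}:
\begin{itemize}
\item[(a)] The classes $\widehat{\Td}(\Theta)$ and $\widehat{\ch}(\Lambda^p\Theta^\vee)$ are given by the usual polynomials in the $\ac_i(\Theta)$.
\item[(b)] A hermitian line bundle with a nowhere vanishing section $s$ has $\ac_1=a(-\log|s|^2)$.
\item[(c)] One has $a(\varphi)\,\ac_i(\Theta)=a(\varphi\,c_i)$, where $c_i$ is the Chern form, and $f_*a(\xi)=a(\int_{\CX/S}\xi)$.
\item[(d)] For a function $\varphi$, the class $a(\varphi)$ vanishes in $\aCH^1(S)_\mQ$ if and only if $n\varphi=\log|\alpha|$ for some $n\geqslant1$ and $\alpha\in\CO(S)^*$.
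\end{itemize}

\begin{lemma}\label{torsion}
For a suitable choice of the forms $\nu_\tau$,
\[
\sum_p(-1)^pp\;t(\Omega^p_{X_\tau})+\sum_{p,q}(-1)^{p+q}p\;g_{p,q}(\tau)\equiv\frac1{12}\int_{X_\tau}\log|\eta|^2\;c_3(\nu_\tau).
\]
\end{lemma}

\begin{proof}
The variety $X$ has a smooth projective model $f:\CX\to S=\Spec A$ over a finitely generated $\mQ$-algebra $A\subset L$. After enlarging and localising $A$, we may assume that $S$ is smooth over $\mQ$, that each $R^qf_*\Omega^p_{\CX/S}$ is free with basis $e^{p,q}$, and that $\eta$ vanishes nowhere on $\CX$. Give $\CX(\mC)$ the Fubini-Study metric of an embedding of $\CX$ into a projective space over $\mQ$. Every $\tau\in\Sigma$ defines a point of $S(\mC)$ with fibre $X_\tau$, and we let $\nu_\tau$ be the induced K\"ahler form.

We apply Theorem \ref{arr} to the virtual bundle $E=\sum_p(-1)^pp\,\Omega^p_{\CX/S}$. In terms of the Chern roots $x_1,x_2,x_3$ of $\Theta$, the class $\ch(E)$ is the derivative of $\prod_j(1-ze^{-x_j})$ at $z=1$. This gives the identity, familiar from \cite{BCOV},
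\[
\ch(E)\Td(\Theta)=-\sum_i\frac{x_i}{e^{x_i}-1}\prod_{j\neq i}x_j=-c_2+\frac32\,c_3-\frac1{12}\,c_1c_3+(\text{degree}\geqslant5).
\]
The term containing $R$ is therefore a multiple of the integral of $c_1c_2$ over the fibres. It vanishes because the fibres have trivial canonical bundle. By (b), we have $\ac_1(\Theta)=a(\log|\eta|^2)$. Let $s$ be the generator of $\lambda(E)$ determined by the bases $e^{p,q}$. By (a), (b) and (c), the theorem now reads
\[
a(-\log\|s\|_Q^2)=-\frac1{12}f_*\big(\ac_1(\Theta)\,\ac_3(\Theta)\big)=a\Big(-\frac1{12}\int_{\CX/S}\log|\eta|^2\;c_3\Big).
\]
At the point $\tau$, the value of $\log\|s\|_Q^2$ is the left-hand side of the lemma. We conclude by (d), since $A^*\subset L^*$.
\end{proof}

The next lemma is standard; compare \cite[proof of Prop. 1.5]{De}.

\begin{lemma}\label{descent}
Let $V$ be a smooth projective variety over $L$ and let $\tau\in\Sigma$. Every algebraic cycle on $V_\tau$ is cohomologous to the base change of a cycle on $V$.
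\end{lemma}

\begin{proof}
A subvariety of $V_\tau$ is a complex point of some connected component of the Hilbert scheme of $V$. As $L$ is algebraically closed, this component has an $L$-point and stays connected over $\mC$. The cycle class is constant in a flat family over a connected base.
\end{proof}

\begin{lemma}\label{gram}
For any choice of the forms $\nu_\tau$, we have
\begin{itemize}
\item[\rm (i)] $g_{3-p,3-q}\equiv-g_{p,q}+\const$;
\item[\rm (ii)] $g_{p,q}\equiv d_{p,q}+\const$ if $p+q=3$;
\item[\rm (iii)] $g_{0,0}\equiv\log\Vol(X_\tau)$ and $g_{1,1}\equiv\log\Vol_{L^2}(H^2(X_\tau,\mZ))+\const$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose bases that are dual under Serre duality. On $X_\tau$, the Serre pairing is a universal multiple of $\int\beta\wedge\gamma$. The Hodge star is an isometry and preserves harmonic forms, so this pairing identifies $H^{3-p,3-q}$ with the dual of $H^{p,q}$ isometrically, up to a universal factor.

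(ii) Complex conjugation preserves $L^2$-norms, so \eqref{conj} gives $g_{p,q}=g_{q,p}+2d_{p,q}$. Since $(q,p)=(3-p,3-q)$, the claim follows from (i).

(iii) For $g_{0,0}$, use the basis $1$. For $g_{1,1}$, let $N\subset H^{1,1}(X)$ be the group of classes of divisors on $X$. As $H^2(X,\CO_X)=0$, the Lefschetz theorem on $(1,1)$-classes and Lemma \ref{descent} show that, for every $\tau$, the injection $H^{1,1}(X)\to H^2(X_\tau,\mC)$ maps $N$ onto $2\pi i$ times the image of $H^2(X_\tau,\mZ)$. A $\mZ$-basis of $N$ is thus an $L$-basis of $H^{1,1}(X)$, and it has the required Gram determinant.
\end{proof}

By Lemma \ref{gram}(i),
\begin{align*}
\sum_{p,q}(-1)^{p+q}p\;g_{p,q}&=g_{1,1}+2g_{2,2}+3g_{3,3}-g_{1,2}-2g_{2,1}-3g_{3,0}\\
&\equiv-g_{1,1}-3g_{0,0}-g_{2,1}-3g_{3,0}+\const .
\end{align*}
Substitute this and Lemma \ref{torsion} into \eqref{def}. We have $\log\|\eta\|^2=g_{3,0}$, and $\int c_3(\nu_\tau)$ is the Euler characteristic $\chi(X)=2(h^{1,1}-h^{2,1})$. By Lemma \ref{gram}(iii), the two volume terms cancel against $g_{1,1}+3g_{0,0}$. What remains is $g_{2,1}+(3+\chi(X)/12)\,g_{3,0}+\const$, and Lemma \ref{gram}(ii) yields\footnote{The corresponding formula in the arXiv version of \cite{MR} has the coefficient $\chi(X)/12$. The additional $3$ agrees with \cite[Th. 1.1]{FLY}, and it has no bearing on Theorem \ref{main}.}
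\begin{equation}\label{formula}
\boxed{\ \log\tB(X_\tau)\equiv d_{2,1}(\tau)+\Big(3+\frac{\chi(X)}{12}\Big)\,d_{3,0}(\tau)+\const .\ }
\end{equation}

\section{Proof of Theorem \ref{main}}

We may assume that $L$ is algebraically closed. Indeed, $\sigma$ extends to an algebraic closure $\overline L$. Suppose that the theorem holds over $\overline L$ with the pair $(n,\alpha)$, and put $K=L(\alpha)$. Let $r$ be the ratio of the BCOV invariants at an embedding $\tau$ of $L$. Each of the $[K:L]$ extensions $\rho$ of $\tau$ to $K$ extends further to $\overline L$, and so satisfies $|\rho(\alpha)|=r^n$. Taking the product gives $|\tau(N_{K/L}\alpha)|=r^{n[K:L]}$, which is the theorem over $L$.

Both cases will follow from one criterion.

\begin{prop}\label{crit}
Suppose that $b_2(X_\sigma)=b_2(X'_\sigma)$, and that some $\mQ$-cycle $Z$ of codimension $3$ on $X_\sigma\times X'_\sigma$ induces a bijection $H^3(X_\sigma,\mQ)\to H^3(X'_\sigma,\mQ)$. Then the conclusion of Theorem \ref{main} holds.
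\end{prop}

\begin{proof}
We mark with a prime the objects attached to $X'$. By Lemma \ref{descent}, we may assume that $Z$ is defined over $L$. It then induces $L$-linear maps $H^{p,q}(X)\to H^{p,q}(X')$, whose base change by any $\tau$ is the action of $Z_\tau$ on singular cohomology. (This is the usual compatibility of cycle classes and traces with the comparison isomorphism \cite[\S1]{De}. The factor $(2\pi i)^3$ in the cycle class cancels the factor $(2\pi i)^{-3}$ in the trace.)

For $p+q=3$, let $M_{p,q}$ be the matrix of this map in the chosen bases. Taking $\tau=\sigma$ shows that it is invertible. Since also $h^{1,1}=b_2$, the varieties $X$ and $X'$ have the same Hodge numbers. Hence $\chi$ and the constant in \eqref{formula} are the same for both.

The action of $Z_\tau$ is defined on rational cohomology, so it commutes with complex conjugation. Applying it to \eqref{conj}, we find
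\[
C'_{p,q}(\tau)\;\overline{\tau(M_{p,q})}=\tau(M_{q,p})\;C_{p,q}(\tau).
\]
Taking determinants gives
\[
d'_{p,q}(\tau)-d_{p,q}(\tau)=\log\big|\tau(\det M_{q,p}/\det M_{p,q})\big| .
\]
Thus $d'_{p,q}\equiv d_{p,q}$, and \eqref{formula} shows that $\log\tB(X_\tau)\equiv\log\tB(X'_\tau)$.
\end{proof}

It remains to check the hypotheses of Proposition \ref{crit}, which concern only the complex varieties $Y=X_\sigma$ and $Y'=X'_\sigma$. They are known to hold in both cases. For (A), they follow from Koll\'ar's study of flops \cite{Ko} (see \cite[\S4.1]{Wa2}, and \cite[\S4]{Wa1} for arguments related to the one below). For (B), they follow from Mukai's cohomological transform (see \cite[\S5.2]{Hu}). We give direct proofs. From now on, cohomology has rational coefficients.

\subsection{Proof of (A)}

Resolve the birational map to get a smooth projective threefold $W$ with birational morphisms $u:W\to Y$ and $u':W\to Y'$. The geometric genus of $W$ is $1$, so the holomorphic volume forms of $Y$ and $Y'$ have proportional pull-backs. Hence $u$ and $u'$ are \'etale on exactly the same open set $U\subset W$.

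By Zariski's main theorem, $u$ identifies $U$ with the largest open subset of $Y$ over which $u$ is an isomorphism, and the complement $Y\setminus U$ has complex dimension at most $1$. The same holds for $u'$. It follows that the map
\[
u'_*u^*:H^k(Y)\to H^k(Y'),
\]
which is induced by the cycle $Z=(u,u')_*[W]$, commutes with restriction to $U$.

For $k\leqslant3$, duality gives $H^k(Y,U)\simeq H_{6-k}(Y\setminus U)=0$. So the restriction $H^k(Y)\to H^k(U)$ is injective, and therefore $u'_*u^*$ is injective too. Exchanging $Y$ and $Y'$ shows that $b_k(Y)=b_k(Y')$. Thus $Z$ acts bijectively on $H^2$ and $H^3$, and Proposition \ref{crit} applies. \qed

\subsection{Proof of (B)}

\begin{theor}[{Orlov \cite{Or}; see \cite[Th. 5.14]{Hu}}]
Let $V$ and $V'$ be smooth projective complex varieties, and let $\pi,\pi'$ be the projections of $V\times V'$. Every exact $\mC$-linear equivalence $D^b(V)\to D^b(V')$ is isomorphic to $R\pi'_*(P\otimes^{\mathbf L}\pi^*(\cdot))$ for a kernel $P\in D^b(V\times V')$, which is unique up to isomorphism.
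\end{theor}

To a kernel $P$ on $V\times V'$ we attach the correspondence $v(P)=\ch(P)\cdot\pi^*\Td(V)$, a rational combination of classes of algebraic cycles. Composition of functors corresponds to the convolution $Q\circ P=R\pi_{13*}(\pi_{12}^*P\otimes^{\mathbf L}\pi_{23}^*Q)$ of kernels. The Grothendieck-Riemann-Roch theorem, applied to $\pi_{13}$ and to the diagonal embedding, gives
\[
v(Q\circ P)=v(Q)\circ v(P),\qquad v(\CO_\Delta)=[\Delta].
\]

Now let $P$ and $Q$ be the kernels of the given equivalence and of a quasi-inverse. By uniqueness, $Q\circ P$ and $P\circ Q$ are the structure sheaves of the diagonals. So $v(P)$ induces a bijection $H^*(Y)\to H^*(Y')$, and this bijection preserves the parity of degrees.

The even cohomology has dimension $2+2b_2$, whence $b_2(Y)=b_2(Y')$. The odd cohomology is $H^3$. The codimension $i$ component of $v(P)$ maps $H^3(Y)$ to $H^{2i-3}(Y')$, which is zero unless $i=3$. The codimension $3$ component therefore acts bijectively on $H^3$, and Proposition \ref{crit} applies. \qed

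\begin{thebibliography}{99}

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994), 311--427.

\bibitem{Br} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002), 613--632.

\bibitem{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi 10 (2022); arXiv:1911.06734.

\bibitem{FLY} H. Fang, Z. Lu, K.-I. Yoshikawa, \emph{Analytic torsion for Calabi-Yau threefolds}, J. Differential Geom. 80 (2008), 175--259.

\bibitem{FZ} L. Fu, Y. Zhang, \emph{Motivic integration and birational invariance of BCOV invariants}, Selecta Math. 29 (2023), article 25.

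\bibitem{GS1} H. Gillet, C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem{GS2} H. Gillet, C. Soul\'e, \emph{Characteristic classes for algebraic vector bundles with Hermitian metric I, II}, Ann. of Math. 131 (1990), 163--203 and 205--238.

\bibitem{GS3} H. Gillet, C. Soul\'e, \emph{An arithmetic Riemann-Roch theorem}, Invent. Math. 110 (1992), 473--543.

\bibitem{Hu} D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem{Ko} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem{MR} V. Maillot, D. R\"ossler, \emph{On a conjecture of H. Fang, Z. Lu and K.-I. Yoshikawa}, arXiv:1003.4480 (the version referred to here). Published as \emph{On the birational invariance of the BCOV torsion of Calabi-Yau threefolds}, Comm. Math. Phys. 311 (2012), 301--316.

\bibitem{Or} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

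\bibitem{Wa1} C.-L. Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. 50 (1998), 129--146.

\bibitem{Wa2} C.-L. Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\end{thebibliography}

\end{document}
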